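\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathfrak{S}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}

\title{When is the rough rotation Poissonian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)_{n\in\N}$ enumerate the integers $m$ without prime factors up to $f(m)$, where $f(x)=x^{o(1)}$ grows regularly. Hauke-Treuer proved that $(a_n\alpha)_{n\in\N}$ mod $1$ is Poissonian if $\alpha$ is badly approximable and $\log f(x)$ exceeds every power of $\log\log x$. We replace both hypotheses by one Diophantine condition that is necessary and sufficient, for each single order of correlation and also for the gaps. It follows that the exact threshold for the class of badly approximable numbers is $\log f(x)/(\log\log x)^2\to\infty$, and that for a set of $\alpha$ of Hausdorff dimension $1$ it suffices that $f(x)\to\infty$. The condition remains necessary for the primes. For their pair correlations we show that it is sufficient outside a set of dimension at most $3/5$.
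\end{abstract}

\section{Introduction and statement of results}

A sequence $(x_n)_{n\in\N}$ in $\R/\Z$ has \emph{Poissonian correlations of order} $k\ge2$ if, for every axis-parallel rectangle $\bm R\subset\R^{k-1}$,
\[
\frac1N\#\Big\{n_0,\dots,n_{k-1}\le N\text{ distinct}:(x_{n_0}-x_{n_i})_{1\le i<k}\in\frac{\bm R}{N}\bmod 1\Big\}\underset{N\to\infty}{\longrightarrow}\vol(\bm R).
\]
It has \emph{Poissonian gaps} if the distances between neighbours among the first $N$ points, multiplied by $N$, have the limiting distribution $e^{-t}\,\mathrm dt$. The same definitions apply to triangular arrays. Poissonian correlations of all orders imply Poissonian gaps \cite[Appendix A]{KR}.

For sequences $(a_n\alpha)_{n\in\N}$ with integer $a_n$, the classical results concern almost all $\alpha$. Rudnick and Sarnak \cite{RS} treated the pair correlations of $n^d\alpha$, and Rudnick and Zaharescu \cite{RZ} all correlations of lacunary sequences. Walker \cite{Walker} showed that the prime rotation $(p_n\alpha)_{n\in\N}$ fails to have Poissonian pair correlations for almost all $\alpha$. The first explicit Poissonian examples of this shape were found by Hauke-Treuer \cite{H} among the rough numbers. We write $P^-(n)$ for the least prime factor of $n$.

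\begin{defi}
For $f:[1,\infty)\to[1,\infty)$, let $(a_n^{(f)})_{n\in\N}$ be the increasing enumeration of
\[
\mathcal R_f:=\{n\ge2:P^-(n)>f(n)\}.
\]
Put $\A(x,z):=\{2\le n\le x:P^-(n)>z\}$ and $\Phi(x,z):=\#\A(x,z)$. The associated triangular array has the rows $(n\alpha)_{n\in\A(x,f(x))}$, $x\in\N$. We call $f$ \emph{regular} if it is non-decreasing, if $2\le f(x)\le\sqrt x$ for all large $x$, and if $\log f(x\log x)\sim\log f(x)$.
\end{defi}

The main theorem of \cite{H} states that $(a_n^{(f)}\alpha)_{n\in\N}$ and the triangular array have Poissonian correlations of all orders, provided that $\log f(x)/\log x$ decreases to $0$,
\begin{equation}\label{old}
\alpha\text{ is badly approximable},\qquad\text{and}\qquad \log f(x)\gg_A(\log\log x)^A\quad\text{for all }A>0.
\end{equation}
In the other direction, \cite[Theorem 2]{H} rules out Poissonian pair correlations if $\liminf_{q} q\|q\alpha\|\log f(q)=0$. We determine exactly what happens in between. The answer involves the prime factors of the denominators of good approximations to $\alpha$. Define
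\[
\sigma_z(q):=\prod_{p\mid q,\ p\le z}\Big(1-\frac1p\Big)^{-1},\qquad
D_f(q):=\frac{q\,\|q\alpha\|\,\log f(q)}{\sigma_{f(q)}(q)^2}.
\]

\begin{thm}\label{main}
Let $f$ be regular with $f(x)=x^{o(1)}$, and let $\alpha$ be irrational. For the sequence $(a_n^{(f)}\alpha)_{n\in\N}$ mod $1$, the following are equivalent.
\begin{itemize}
\item[(i)] $D_f(q)\to\infty$ as $q\to\infty$.
\item[(ii)] The correlations of all orders are Poissonian.
\item[(iii)] The correlations of some order $k\ge2$ are Poissonian.
\item[(iv)] The gaps are Poissonian.
\end{itemize}
The same equivalences hold for the triangular array.
\end{thm}

When these statements hold, we call the rough rotation \emph{Poissonian}. For example, it is Poissonian for $f(x)=\exp(\sqrt{\log x})$ and the number whose $n$-th partial quotient is $\lfloor n^{1/3}\rfloor$, which is not badly approximable.

The necessity of (i) holds in the whole range of $f$. This includes $f(x)=\sqrt x$, for which $\mathcal R_f$ is the set of primes.

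\begin{thm}\label{converse}
Let $f$ be regular, and let $\alpha$ be irrational with $\liminf_{q\to\infty}D_f(q)<\infty$. Then $(a_n^{(f)}\alpha)_{n\in\N}$ mod $1$ has neither Poissonian gaps nor Poissonian correlations of any order $k\ge2$. The same is true for the triangular array.
\end{thm}

The lower bound on $f$ in \eqref{old} was expected in \cite{H} to be sharp. It is not, and the criterion gives the true thresholds.

\begin{thm}\label{threshold}
In the following, $f$ ranges over the regular functions with $f(x)=x^{o(1)}$.
\begin{itemize}
\item[(a)] The rough rotation is Poissonian for every badly approximable $\alpha$ if and only if
\begin{equation}\label{sharp}
\lim_{x\to\infty}\frac{\log f(x)}{(\log\log x)^2}=\infty.
\end{equation}
A single $\alpha$ with partial quotients in $\{1,2\}$ is a counterexample for all $f$ that violate \eqref{sharp}.
\item[(b)] There is a set of badly approximable $\alpha$ of Hausdorff dimension $1$ for which the rough rotation is Poissonian for every unbounded $f$. For bounded $f$, it is Poissonian for no irrational $\alpha$.
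\end{itemize}
\end{thm}

The Poissonian Prime rotation Conjecture of \cite{H} predicts that $(p_n\alpha)_{n\in\N}$ has Poissonian correlations of all orders whenever $\alpha$ is badly approximable. The badly approximable numbers have Hausdorff dimension $1$. We prove the case $k=2$ up to a set of much smaller dimension.

\begin{thm}\label{primes}
There is a set $E\subset\R$ of Hausdorff dimension at most $3/5$ with the following property. For irrational $\alpha\notin E$, the sequence $(p_n\alpha)_{n\in\N}$ mod $1$ has Poissonian pair correlations if and only if
\begin{equation}\label{primecond}
\lim_{q\to\infty}q\,\|q\alpha\|\,\Big(\frac{\varphi(q)}q\Big)^2\log q=\infty.
\end{equation}
In particular, it has Poissonian pair correlations for every badly approximable $\alpha\notin E$.
\end{thm}

\subsubsection*{Remarks on the theorems and related works}

Every non-decreasing $f$ admitted in the main theorem of \cite{H} is regular. Monotonicity of $f$ is not listed as a hypothesis there, but it and the slow variation of $\log f$ are used in the passage from arrays to sequences. For arrays, \eqref{sharp} is sufficient without any regularity, see Proposition \ref{array}.

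We do not prove that (i) implies (ii) or (iv) when $f$ is as large as a fixed power of $x$. For the primes, this would contain the full conjecture above. Theorem \ref{primes} covers only $k=2$ and does not decide any given $\alpha$.

For an individual badly approximable $\alpha$, the threshold depends on the prime factors of the $q$ for which $q\|q\alpha\|$ is small. Consider the Golden Ratio. For $n=\operatorname{lcm}(1,\dots,y+1)$, the Fibonacci number $F_n$ is divisible by all primes up to $y$, and $\log\log\log F_n\sim\log y$. Hence (i) fails if $\log f(x)\ll(\log\log\log x)^2$. We do not know where its threshold lies between this bound and \eqref{sharp}.

Borda \cite{Borda} recently found the sharp Diophantine type for the pair correlations of random subsequences of $(n\alpha)_{n\in\N}$ of polynomial growth. Averages of singular series over intervals go back to Hooley \cite{Hooley} and Gallagher \cite{Gallagher}. Averages of $\varphi(n)/n$ over Bohr sets were studied by Chow \cite{Chow} and by Chow and Technau \cite{CT}.

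\section{Proof strategy and notation}

As in \cite{H}, the sieve reduces the correlations of $\A(x,z)$ to an average of a singular series over a Bohr set with about $L\asymp\log z$ elements. We view this Bohr set as a bounded piece of a planar lattice of covolume $1/L$. Equidistribution in residue classes then follows from lattice point counting, a possibility that is mentioned in \cite{H} and attributed there to Technau.

The main task is to control large values of the singular series without any loss. The multiples of a lattice vector $u$ that corresponds to the integer $q$ contribute about $\sigma_z(q)/(L|u|)$ to the pair correlation. The maximum of this quantity over $x$ is about $D_f(q)^{-1/2}$, which explains condition (i). We show that there is no other obstruction. A prime much larger than $L$ divides the integers of at most one lattice direction. Consequently, any given moment of $\sigma_z$ becomes bounded once a bounded number of lines is removed. We then add the points of a $k$-tuple one at a time, each at the cost of a factor $O(L)$. This is why the condition does not depend on $k$.

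For the converse, suppose that $D_f(q)$ is bounded. At a suitable scale, the points $n\alpha$ lie close to fractions $b/q$ for which $b$ has no small prime factor in common with $q$. An interval that should contain $T^2$ points is then served by only about $T$ such fractions. It is therefore empty too often, and the number of points in it varies too much.

\subsubsection*{Notation}

The letter $p$ denotes a prime, $\|\cdot\|$ the distance to the nearest integer, $|I|$ the length of an interval and $|v|$ the Euclidean norm. We put
\[
P(z):=\prod_{p\le z}p,\qquad L(z):=\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\asymp\log z.
\]
Then $1\le\sigma_z(h)\le L(z)$ and $\sigma_z(hh')\le\sigma_z(h)\sigma_z(h')$ for all $h,h'\in\Z$. We freely use Mertens' estimates and the classical bounds
\[
\frac n{\varphi(n)}\ll\log\log 3n,\qquad\sum_{n\le T}\Big(\frac n{\varphi(n)}\Big)^m\ll_mT,\qquad\Phi(x,z)+1\ll\frac x{\log z}\quad(2\le z\le x),
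\]
as well as $\Phi(x,z)\gg x/\log z$ for $2\le z\le\sqrt x$. If $f$ is regular and $A$ is fixed, then
\begin{equation}\label{slow}
\log f(y)\sim\log f(x)\qquad\text{uniformly for }x(\log x)^{-A}\le y\le x(\log x)^A.
\end{equation}

For $\bm h=(h_1,\dots,h_{k-1})\in\Z^{k-1}$, put $h_0:=0$ and let $g_{\bm h}(p)$ be the number of classes mod $p$ occupied by $h_0,\dots,h_{k-1}$. The singular series is
\[
\Sg(\bm h;Q):=\prod_{p\mid Q}\Big(1-\frac{g_{\bm h}(p)}p\Big)\Big(1-\frac1p\Big)^{-k},\qquad \Sg_z(\bm h):=\Sg(\bm h;P(z)).
\]
It has mean $1$ over $\bm h$ mod $Q$. Indeed, $1-g_{\bm h}(p)/p$ is the probability that a uniform $n$ mod $p$ avoids all $h_i$, and for uniform $\bm h$ the residues $n-h_i$ are independent. Further, $k-g_{\bm h}(p)$ counts the $j$ for which $h_j\equiv h_i\pmod p$ for some $i<j$. Since $1-g/p\le(1-1/p)^g$, this gives
\begin{equation}\label{upper}
0\le\Sg(\bm h;Q)\le\prod_{j=1}^{k-1}\sigma_z\Big(\prod_{i<j}(h_j-h_i)\Big)\qquad\text{for }Q\mid P(z).
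\end{equation}
A star on a sum over tuples means that the entries are non-zero and distinct. We write $(Y)_k:=Y(Y-1)\cdots(Y-k+1)$.

\section{Sieve estimates}

We use the following case of the Fundamental Lemma of Sieve Theory \cite[Theorem 18.11]{Kou}.

\begin{lem}\label{FL}
Let $P\mid P(y)$. Suppose that for each $d\mid P$, a finite family of integers has $M\gamma(d)+r_d$ members divisible by $d$, where $\gamma$ is multiplicative and $0\le\gamma(p)\le\min\{k/p,k/(k+1)\}$. Then, for $u\ge1$, the number of members coprime to $P$ is
\[
\big(1+O_k(u^{-u/2})\big)M\prod_{p\mid P}(1-\gamma(p))+O\Big(\sum_{d\mid P,\ d\le y^u}|r_d|\Big).
\]
\end{lem}

The first application is the one made in \cite[Section 3]{H}.

\begin{lem}\label{tuples}
Let $k$ be fixed and $2\le z=x^{o(1)}$. Then $\Phi(x,z)\sim x/L(z)$. Moreover, uniformly in $\bm h\in\Z^{k-1}$ and in intervals $I$,
\[
\#\Big\{n\in I:\Big(\prod_{i=0}^{k-1}(n-h_i),P(z)\Big)=1\Big\}=(1+o(1))\frac{|I|\,\Sg_z(\bm h)}{L(z)^k}+O(\sqrt x).
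\]
\end{lem}

\begin{proof}
If $g_{\bm h}(p)=p$ for some $p\le z$, then the count and the main term vanish. Otherwise apply Lemma \ref{FL} with $\gamma(p)=g_{\bm h}(p)/p$, $|r_d|\le d$ and $z^u=x^{1/4}$. The first assertion is the case $k=1$.
\end{proof}

\begin{lem}\label{count}
If $f$ is regular, then $\A(x,f(x))\subseteq\mathcal R_f\cap[1,x]$ and $\#(\mathcal R_f\cap[1,x])\sim\Phi(x,f(x))$.
\end{lem}

\begin{proof}
The inclusion holds because $f$ is non-decreasing. Put $z=f(x)$ and $z'=f(x/(\log x)^2)$. The difference of the two sets has at most
\[
\frac x{(\log x)^2}+\sum_{z'<p\le z}\big(\Phi(x/p,z')+1\big)\ll\frac x{(\log x)^2}+\frac x{\log z'}\sum_{z'<p\le z}\frac1p
\]
elements. The last sum tends to $0$ by \eqref{slow} if $f$ is unbounded, and is eventually empty otherwise.
\end{proof}

\begin{lem}\label{shift}
Let $2\le z\le\sqrt x$, $\A=\A(x,z)$, $Q\mid P(\min\{z,\log x\})$, $(a,Q)=1$ and $j\in\Z$, and let $I\subseteq[1,x]$ be an interval. Then, uniformly as $x\to\infty$,
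\[
\#\{n\in\A\cap I:(an+j,Q)=1\}=(1+o(1))\frac{\varphi(Q)}Q\,\Sg(j;Q)\,\#(\A\cap I)+O\Big(\frac x{(\log x)^2}\Big).
\]
\end{lem}

\begin{proof}
Fix $u\ge1$, and let $d\mid Q$ with $d\le(\log x)^u$. All elements of $\A$ are coprime to $d$. We claim that for $(b,d)=1$,
\begin{equation}\label{SW}
\#\{n\in\A\cap I:n\equiv b\bmod d\}=\frac{\#(\A\cap I)}{\varphi(d)}+O_u\Big(\frac x{(\log x)^{u+3}}\Big).
\end{equation}
It suffices to show that the left side is independent of $b$ up to this error. If $z\le\exp(\sqrt{\log x})$, we sift the progression by the primes $p\le z$, $p\nmid d$, using Lemma \ref{FL} with level $\sqrt x$. The main term is independent of $b$, and the error is $O(x\exp(-\sqrt{\log x}))$. For larger $z$, write $n=mp$, where $p$ is the largest prime factor of $n$. For fixed $m\le x/z$, the prime $p$ runs through a reduced class mod $d$ in a subinterval of $[1,x/m]$ that does not depend on $b$. The Siegel--Walfisz theorem gives a main term independent of $b$ and an error $O_u((x/m)\exp(-c(\log x)^{1/4}))$. Summing over $m$ proves \eqref{SW}.

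We have
\[
\frac{\varphi(Q)}Q\,\Sg(j;Q)=\prod_{p\mid Q,\ p\nmid j}\Big(1-\frac1{p-1}\Big),
\]
and a prime dividing $(j,Q)$ never divides $an+j$. If $2\mid Q$ and $2\nmid j$, then the count and the main term vanish. Otherwise we apply Lemma \ref{FL} with $P=Q/(j,Q)$, $y=\log x$ and $\gamma(d)=1/\varphi(d)$. By \eqref{SW}, the remainders add up to $O_u(x/(\log x)^3)$. Letting $u\to\infty$ slowly completes the proof.
\end{proof}

\section{Divisibility in Bohr sets}

\subsection{Prerequisites -- lattice points}

Fix an irrational $\alpha$. For $2\le z=z(x)\le\sqrt x$, put $L:=L(z)$, $X:=x/L$ and
\[
\Lambda:=\big\{\big(h/x,\ X(h\alpha-m)\big):h,m\in\Z\big\},\qquad B_R:=\{v\in\Lambda:|v|\le R\}.
\]
The lattice $\Lambda$ has covolume $1/L$. The integer $h$ defines a surjective homomorphism $h:\Lambda\to\Z$. We write $\sigma(v):=\sigma_z(h(v))$ and
\[
\kappa=\kappa(x,z):=\sup_{v\in\Lambda\setminus\{0\}}\frac{\sigma(v)}{L|v|}.
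\]
Multiplying the two coordinates of $v$ shows that
\begin{equation}\label{amgm}
|v|^2\ge q\|q\alpha\|/L,\qquad\text{where }q=|h(v)|.
\end{equation}

\begin{lem}\label{kappa}
If $f$ is regular, $D_f(q)\to\infty$ and $\log z\sim\log f(x)$, then $\kappa\to0$ as $x\to\infty$.
\end{lem}

\begin{proof}
Otherwise there are arbitrarily large $x$ and vectors $v\neq0$ with $\sigma(v)\gg L|v|$. As $\sigma(v)\le L$, we have $|v|\ll1$. So $q=|h(v)|$ satisfies $q\ll x$ and $\|q\alpha\|\ll(\log x)/x$. Also $q\ne0$, since otherwise $|v|\ge X$. As $\alpha$ is irrational, $q\to\infty$. Now $D_f(q)\ge1$ gives $q\|q\alpha\|\log q\ge1$, whence $q\gg x/(\log x)^2$. By \eqref{slow}, $\log f(q)\asymp L$ and $\sigma_{f(q)}(q)\asymp\sigma(v)$. Then \eqref{amgm} gives $D_f(q)\ll L^2|v|^2/\sigma(v)^2\ll1$, a contradiction.
\end{proof}

For the rest of this section we assume that $x\to\infty$ and $\kappa\to0$. The radius $R\ge1$ is fixed, and implied constants may depend on it.

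Let $u_0$ be a shortest non-zero vector of $\Lambda$. By the definition of $\kappa$ and Minkowski's theorem,
\begin{equation}\label{u0}
(\kappa L)^{-1}\le|u_0|\ll L^{-1/2}.
\end{equation}
In particular $L\to\infty$, and any line through the origin contains $o(L)$ points of $B_R$. We may complete $u_0$ to a basis by a vector $u_1$ with $|u_1|\le|u_0|+1/(L|u_0|)=o(1)$. So $\Lambda$ has a fundamental domain of diameter $o(1)$. Let $F$ be a compactly supported Riemann integrable function on $(\R^2)^{k-1}$. Riemann sums over the cosets of $(d\Lambda)^{k-1}$ show that, for fixed $d$ and $\bm a$,
\begin{equation}\label{equi}
\frac1{L^{k-1}}\sum_{\substack{\bm v\in\Lambda^{k-1}\\ h(\bm v)\equiv\bm a\bmod d}}F(\bm v)\longrightarrow\frac1{d^{k-1}}\int F,
\end{equation}
where $h$ acts on each entry. In particular, $\#B_R\ll L$.

\begin{lem}\label{lattice}
Uniformly in $d\in\N$ and $\rho>0$,
\begin{align}
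\#\{u\in\Lambda\text{ primitive}:|u|\le\rho,\ d\mid h(u)\}&\le2+2\pi\rho^2L/d,\label{prim}\\
\#\{v\in B_R\setminus\Z u_0:d\mid h(v)\}&\ll L/d+\sqrt L.\label{div}
\end{align}
\end{lem}

\begin{proof}
The vectors in \eqref{prim} lie on distinct rays and in a lattice of covolume $d/L$, and they form a symmetric set. If there are more than two, order them by argument. Consecutive ones span, with the origin, non-overlapping triangles of area at least $d/(2L)$ in the disc of radius $\rho$. This proves \eqref{prim}.

For \eqref{div}, write $v=au_0+bu_1$, where $0<|b|\le RL|u_0|$. For each $b$, the integer $a$ lies in an interval of length $2R/|u_0|$. Put $g=(d,h(u_0))$. Since $h(u_0)$ and $h(u_1)$ are coprime, $d\mid h(v)$ forces $g\mid b$ and then determines $a$ mod $d/g$. So the count is
\[
\ll\frac{L|u_0|}g\Big(1+\frac g{d|u_0|}\Big)\ll\sqrt L+\frac Ld.\qedhere
\]
\end{proof}

\subsection{Anatomy of integers on Bohr sets}

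\begin{lem}\label{anatomy}
Let $\mathcal P$ be a finite set of primes, and let $(\mathcal P_t)_{t\in\mathcal T}$ be subsets of $\mathcal P$. Put
\[
\Pi:=\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)^{-1},\qquad W(t):=\prod_{p\in\mathcal P_t}\Big(1-\frac1p\Big)^{-1}.
\]
Suppose that $M\ge1$, that $\#\mathcal T\le CM$, and that each $p$ lies in at most $C(1+M/p)$ of the sets $\mathcal P_t$. Then, with an absolute constant $c>0$,
\begin{equation}\label{tail}
\#\{t:W(t)>\lambda\}\ll_C Me^{-c\sqrt\lambda}+\frac{\log\Pi}{\log\lambda}\qquad(\lambda\ge2).
\end{equation}
Consequently, for $m\ge1$ and $Y\ge2$,
\begin{equation}\label{moments}
\sum_tW(t)\ll_CM+\Pi,\qquad\sum_{t:\,W(t)\le Y}W(t)^m\ll_{C,m}M+Y^m\log\Pi.
\end{equation}
\end{lem}

\begin{proof}
Write $W=W_1W_2$, where $W_1$ collects the primes $p\le M$. A prime $p>M$ occurs at most $2C$ times, so $\prod_tW_2(t)\le\Pi^{2C}$. Hence $W_2(t)>\sqrt\lambda$ for at most $4C\log\Pi/\log\lambda$ values of $t$. For $y\ge2$ we have
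\[
\sum_t\sum_{p\in\mathcal P_t,\ y<p\le M}\frac1p\le2CM\sum_{p>y}\frac1{p^2}\ll_C\frac My.
\]
So for all but $O_C(M/y)$ values of $t$ the inner sum is at most $1$. For these, $W_1(t)\le e^2L(y)\le C_0\log y$ with an absolute constant $C_0$. Taking $y=\exp(\sqrt\lambda/C_0)$ proves \eqref{tail}, which is trivial if this $y$ is less than $2$.

Both bounds in \eqref{moments} follow by integrating \eqref{tail}. For the first, use $W\le\Pi$ and $\int_2^\Pi\mathrm d\lambda/\log\lambda\ll\Pi/\log\Pi$ for $\Pi\ge2$.
\end{proof}

\begin{lem}[Exceptional lines]\label{lines}
For fixed $m\ge1$ there is a union $\mathcal L$ of $O_m(1)$ sets $\Z u$, with $u\in\Lambda$ primitive, such that
\[
\sum_{v\in B_R\setminus\mathcal L}\sigma(v)^m\ll_mL.
\]
\end{lem}

\begin{proof}
For $\rho\ge L^{-1/2}$, the bound \eqref{prim} allows us to apply Lemma \ref{anatomy} to the primitive vectors of length at most $2\rho$, with $W=\sigma$, $\Pi=L$ and $M=\rho^2L$.

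Put $Y=L^{1/(4m)}$. By \eqref{tail}, only $O_m(1)$ primitive $u\in B_R$ have $\sigma(u)>Y$. Let $\mathcal L$ consist of their multiples and those of $u_0$. Every other $v\in B_R$ equals $tu$, where $u$ is primitive, $1\le t\le R/|u|$, $\sigma(u)\le Y$ and $|u|^2\ge|u||u_0|\ge1/L$. As $\sigma(tu)\le\sigma(u)t/\varphi(t)$, the multiples of $u$ contribute $O_m(\sigma(u)^m/|u|)$. We split into the ranges $\rho\le|u|<2\rho$ with $\rho=2^jL^{-1/2}\le R$, $j\ge0$. By \eqref{moments}, the total is
\[
\ll_m\sum_\rho\frac{\rho^2L+L^{1/4}\log L}\rho\ll L.\qedhere
\]
\end{proof}

\begin{lem}\label{two}
\begin{itemize}
\item[(a)] For every $\mathcal E\subseteq B_R\setminus\{0\}$,
\[
\sum_{v\in\mathcal E}\sigma(v)\ll\kappa L+\sqrt{L\,\#\mathcal E}.
\]
\item[(b)] For fixed $j$, uniformly in $v_1,\dots,v_j\in B_R$,
\[
\sum_{v\in B_R}\sigma_z\Big(\prod_{i=1}^jh(v-v_i)\Big)\ll_jL.
\]
\end{itemize}
\end{lem}

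\begin{proof}
(a) Use Lemma \ref{lines} with $m=2$. Each exceptional line $\Z u$ contributes $O(\sigma(u)/|u|)=O(\kappa L)$. Apply the Cauchy--Schwarz inequality to the rest.

(b) Use Lemma \ref{lines} with radius $2R$ and $m=j$. The summand is at most $\prod_i\sigma(v-v_i)\le\sum_i\sigma(v-v_i)^j$. So the $v$ outside $\bigcup_i(v_i+\mathcal L)$ contribute $O_j(L)$.

There remain $O_j(1)$ progressions $v=v_l+tu$ with $|t|\le2R/|u|$. On such a progression, the primes dividing $h(u)$ contribute a factor of at most $\sigma(u)$. Any other prime $p\le z$ divides $\prod_ih(v-v_i)$ only for $t$ in at most $j$ classes mod $p$. We apply the first bound in \eqref{moments} to these primes, with $M=1+1/|u|$ and $\Pi=L/\sigma(u)$. The progression then contributes
\[
\ll_j\sigma(u)\Big(1+\frac1{|u|}+\frac L{\sigma(u)}\Big)\le(2+\kappa)L.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Averaging the singular series over Bohr sets}

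\begin{lem}[Key Lemma]\label{key}
Suppose that $\kappa(x,z)\to0$. Let $k\ge2$, and let $F$ be a compactly supported Riemann integrable function on $(\R^2)^{k-1}$. Then
\[
\frac1{L^{k-1}}\sideset{}{^*}\sum_{\bm v\in\Lambda^{k-1}}F(\bm v)\,\Sg_z(h(\bm v))\longrightarrow\int F.
\]
\end{lem}

\begin{proof}
Choose $R$ such that only $\bm v\in B_R^{k-1}$ contribute, put $v_0:=0$, and fix a large $w>2k$. Implied constants will not depend on $w$. Let
\[
\mathcal E:=\Big\{v\in B_{2R}\setminus\{0\}:\sum_{p\mid h(v),\ w<p\le z}\frac1p>\frac1{\sqrt w}\Big\}.
\]
We treat the line $\Z u_0$ by \eqref{u0} and the rest by \eqref{div} and Markov's inequality. As $\sum_{p\le z}1/p\le\log L$, we get
\begin{equation}\label{Esize}
\#\mathcal E\ll\kappa L+\sqrt w\sum_{w<p\le z}\frac1p\Big(\frac Lp+\sqrt L\Big)\ll\big(w^{-1/2}+o(1)\big)L.
\end{equation}

Call $\bm v$ \emph{bad} if $v_j-v_i\in\mathcal E$ for some $0\le i<j<k$. There are $O(L^{k-2}\#\mathcal E)$ bad tuples. To bound their weight, fix such a pair $i,j$. The singular series does not change if the $k$ points are translated or reordered. We translate by $-v_i$, which is an injective operation on tuples, and list $0$ and $v_j-v_i$ first. Then we apply \eqref{upper} and sum over the other $k-2$ points in reverse order, using Lemma \ref{two}(b) with radius $2R$ each time. By Lemma \ref{two}(a) and \eqref{Esize},
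\[
\sideset{}{^*}\sum_{\bm v\text{ bad}}\Sg_z(h(\bm v))\ll L^{k-2}\sum_{v\in\mathcal E}\sigma(v)\ll\big(w^{-1/4}+o(1)\big)L^{k-1}.
\]

For $p>2k$, the factor of $\Sg_z(\bm h)$ at $p$ is $\exp\big((k-g_{\bm h}(p))/p+O(p^{-2})\big)$. Here $g_{\bm h}(p)=k$ unless $p$ divides some $h_j-h_i$. So the tuples in the starred sum that are not bad satisfy
\[
\Sg_z(h(\bm v))=\big(1+O(w^{-1/2})\big)\Sg_w(h(\bm v)).
\]
The function $\Sg_w$ has period $P(w)$ and mean $1$. By \eqref{equi}, its sum over $B_R^{k-1}$ is $O(L^{k-1})$, and its sum against $F$ over all tuples is $(\int F+o(1))L^{k-1}$. Since $\Sg_w\le L(w)^{k-1}$, removing the bad tuples and the $O(L^{k-2})$ tuples excluded by the star changes this by $O(w^{-1/2}(\log w)^{k-1}+o(1))L^{k-1}$. Altogether, the expression in the lemma is $\int F+O(w^{-1/4})+o(1)$, and we let $w\to\infty$.
\end{proof}

\subsection{Triangular arrays}

\begin{prop}\label{array}
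Let $z=x^{o(1)}$ and $\kappa(x,z)\to0$, and let $N=N(x)\sim X$. For $k\ge2$ and any rectangle $\bm R$, the number of tuples of distinct $n_0,\dots,n_{k-1}\in\A(x,z)$ with $((n_0-n_i)\alpha)_{1\le i<k}\in\bm R/N$ mod $1$ is $(\vol(\bm R)+o(1))N$.

The hypothesis $\kappa\to0$ holds if $\alpha$ is badly approximable and $\log z/(\log\log x)^2\to\infty$.
\end{prop}

\begin{proof}
By comparing with slightly larger and smaller rectangles, we may take $N=X$. For large $x$, the possible differences $h_i=n_0-n_i$ correspond to unique vectors $v_i=(t_i,y_i)\in\Lambda$ with $h(v_i)=h_i$ and $\bm y\in\bm R$. Given these vectors, $n_0$ runs through an interval of length $x\omega(\bm t)+O(1)$, where
\[
\omega(\bm t):=\big|\{t_0\in[0,1]:t_0-t_i\in[0,1]\text{ for }1\le i<k\}\big|.
\]
The function $\omega$ is continuous and compactly supported, and $\int\omega=1$ by Fubini's theorem. By Lemmas \ref{tuples} and \ref{key}, the number of tuples is
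\[
(1+o(1))\frac x{L^k}\sideset{}{^*}\sum_{\bm v\in\Lambda^{k-1}}\omega(\bm t)\mathbf 1_{\bm R}(\bm y)\,\Sg_z(h(\bm v))+O(\sqrt x\,L^{k-1})=(\vol(\bm R)+o(1))X.
\]

For the last assertion, note that vectors with $|v|>L$ contribute at most $1/L$ to $\kappa$. The other non-zero vectors have $0<|h(v)|\le xL$. So $\sigma(v)\ll\log\log x$, while $|v|\gg_\alpha L^{-1/2}$ by \eqref{amgm}. Hence $\kappa\ll_\alpha L^{-1/2}\log\log x$.
\end{proof}

Assume (i). Lemma \ref{kappa} and Proposition \ref{array}, with $z=f(x)$ and $N=\Phi(x,z)$, give (ii) for the triangular array.

\subsection{From triangular arrays to sequences}

We still assume (i). By Dirichlet's approximation theorem, $f$ is unbounded. Let
\[
N=\#(\mathcal R_f\cap[1,x]),\qquad x_0=\frac x{(\log x)^{k+1}},\qquad z=f(x),\qquad z'=f(x_0).
\]
By \eqref{slow} and Lemmas \ref{tuples} and \ref{count}, $N\sim x/L(z)\sim x/L(z')$. By Lemma \ref{kappa}, Proposition \ref{array} applies to both $z$ and $z'$. Moreover,
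\[
\A(x,z)\subseteq\mathcal R_f\cap[1,x]\subseteq\A(x,z')\cup[1,x_0].
\]
In a tuple counted by the correlation, any two entries differ by some $h(v)$ with $v\in B_R$, where $R$ depends only on $\bm R$. So only $O(x_0L^{k-1})=o(N)$ such tuples have an entry in $[1,x_0]$. This proves (ii) for the sequence.

Statement (ii) contains (iii), and it implies (iv) by \cite[Appendix A]{KR}. Each of (iii) and (iv) implies (i) by Theorem \ref{converse}, which we prove next.\qed

\section{Proof of Theorem \ref{converse}}

\subsection{Reduced residues in short intervals}

The next lemma is a form of Hooley's theorem \cite{Hooley}. We include a proof because we also need the second assertion.

\begin{lem}\label{hooley}
Let $Q$ run through squarefree integers with $S:=Q/\varphi(Q)\to\infty$, and fix $\tau>0$. Let $Z$ count the integers coprime to $Q$ in $(t,t+\tau S]$, where $t$ is uniform in $\R/Q\Z$. Then $\E Z=\tau$, $\Var Z\to\tau$ and $\PP[Z=0]\to e^{-\tau}$. Further,
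\[
\frac1S\sum_{j\in J\setminus\{0\}}\Sg(j;Q)\longrightarrow\tau
\]
uniformly in intervals $J\subseteq[-\tau S,\tau S]$ of length $\tau S$.
\end{lem}

\begin{proof}
We claim that for compactly supported Riemann integrable $F$ on $\R^{k-1}$,
\begin{equation}\label{oneD}
S^{1-k}\sideset{}{^*}\sum_{\bm h\in\Z^{k-1}}F(\bm h/S)\,\Sg(\bm h;Q)\longrightarrow\int F.
\end{equation}
Fix a large $w$. Call $\bm h$ bad if some difference $h=h_j-h_i$ has $\sum_{p\mid h,\,p>w}1/p>w^{-1/2}$. Only $O(S/p)$ non-zero integers of size $O(S)$ are divisible by $p$, so there are $O(w^{-1/2}S^{k-1})$ bad tuples. By \eqref{upper}, both $\Sg(\bm h;Q)$ and $\Sg(\bm h;(Q,P(w)))$ are at most $\prod_{i<j}|h_j-h_i|/\varphi(|h_j-h_i|)$, which has bounded mean square by H\"older's inequality. Hence the bad tuples contribute $O(w^{-1/4}S^{k-1})$ with either weight. On the other tuples, the two weights agree up to a factor $1+O(w^{-1/2})$. The second weight has period $P(w)$ and mean $1$. Letting $w\to\infty$ proves \eqref{oneD}.

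For $F(\bm y)=\max\{0,\tau-\diam\{0,y_1,\dots,y_{k-1}\}\}$, the left side of \eqref{oneD} is $\E(Z)_k$ and the right side is $\tau^k$. So $Z$ converges to a Poisson variable, in moments and in distribution. The last assertion follows from $k=2$ and indicator functions of intervals. It is uniform because the sum is monotone in each endpoint.
\end{proof}

\subsection{Choice of the denominators}

Suppose that $D_f(q)\ll1$ along a sequence $q\to\infty$. Then $\|q\alpha\|\to0$. Let $a$ be the integer nearest to $q\alpha$. We first show that we may assume $(a,q)=1$.

Put $g=(a,q)$ and $q'=q/g$. Then $\|q'\alpha\|=\|q\alpha\|/g\to0$, so $q'\to\infty$, and
\[
D_f(q')\le D_f(q)\Big(\frac{\sigma_{f(q)}(q)}{g\,\sigma_{f(q')}(q')}\Big)^2.
\]
If $g>\log q$, the bracket is bounded since $\sigma_{f(q)}(q)\ll\log q$. If $g\le\log q$, it is bounded since $\sigma_{f(q)}(q)\le g\sigma_{f(q)}(q')\ll g\sigma_{f(q')}(q')$ by \eqref{slow}. So we may replace $q$ by $q'$.

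After passing to a subsequence and replacing $\alpha$ by $-\alpha$ if necessary, we have $q\alpha=a+\delta$ with $\delta=\|q\alpha\|>0$. Put
\[
\ell:=\log f(q),\qquad Q:=\big(q,P(\min\{f(q),\log q\})\big),\qquad S:=Q/\varphi(Q).
\]
Since $q$ has at most $\log q/\log\log q$ prime factors above $\log q$, we have $S\sim\sigma_{f(q)}(q)$. Hence there is a constant $C$ with
\begin{equation}\label{close}
q\delta\ell\le CS^2.
\end{equation}

Let $\A=\A(x,f(x))$, let $\mathcal N$ be either $\A$ or $\mathcal R_f\cap[1,x]$, and put $N=\#\mathcal N$. We will choose $q\ll x\ll q\log q$. By \eqref{slow} and Lemma \ref{count}, we then have $N\asymp x/\ell$ with absolute constants, $\A\subseteq\mathcal N$ and $\#(\mathcal N\setminus\A)=o(N)$. We rescale the circle to $\R/q\Z$, where $n\alpha$ becomes
\[
\xi_n:=an+n\delta.
\]
Along a subsequence, $S$ is either bounded or tends to infinity.

\subsection{The case of bounded $S$}

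Here we use a classical obstruction, see \cite[Remark 1.2]{RS} and \cite[Lemma 8]{Borda}. By \eqref{close}, $q\delta\ell\le C'$ for a constant $C'$. Take $x=\lfloor q\ell/(4C')\rfloor$. Then $N\asymp q$, and we may assume $N/q\to\theta\in(0,\infty)$. All $\xi_n$ with $n\le x$ lie in $\Z+[0,1/4]$. So for large $q$, no difference of two points $n\alpha$ lies in $[2\theta/5,3\theta/5]/N$ mod $1$. This excludes Poissonian gaps and Poissonian correlations of any order.

\subsection{The case $S\to\infty$}

Fix a large number $T$ and put
\[
x:=\lfloor Tq\ell/S\rfloor,\qquad H:=TS,\qquad\tau:=(C+1)T.
\]
Since $1\le S\ll\ell$, we have $q\le x\le Tq\log q$. By \eqref{close}, $0<n\delta\le CH$ for $n\le x$. For $t$ uniform in $\R/q\Z$, define
\[
Y(t):=\#\{n\in\mathcal N:\xi_n\in(t,t+H]\bmod q\},\qquad Z(t):=\#\{b\in(t-CH,t+H]:(b,Q)=1\}.
\]
Lemma \ref{hooley} applies to $Z$. We may assume that $\E Y=NH/q$ converges to a limit $s$. Then $s\asymp T^2$ with absolute constants.

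\medskip\noindent\textbf{Gaps.}
If $n\in\A$ is counted by $Y(t)$, then $an$ mod $q$ is counted by $Z(t)$. Therefore
\[
\PP[Y=0]\ge\PP[Z=0]-\#(\mathcal N\setminus\A)H/q=e^{-\tau}+o(1).
\]
On the other hand, $\PP[Y>0]=\frac1N\sum_i\min\{N\Delta_i,\E Y\}$, where the $\Delta_i$ are the gaps on $\R/\Z$. Poissonian gaps would thus give $\PP[Y=0]\to e^{-s}$, and hence $s\le\tau$. This is false for large $T$.

\medskip\noindent\textbf{Correlations.}
We first bound $\Var Y$ from below. We have
\[
\E[YZ]\ge\frac1q\int_0^H\sum_{n\in\A}Z(\xi_n-y)\,\mathrm dy,\qquad Z(\xi_n-y)=\#\{j\in J_{n,y}:(an+j,Q)=1\},
\]
where $J_{n,y}:=(n\delta-y-CH,\ n\delta-y+H]$. For $0<y\le H$, this interval has length $\tau S$ and contains $0$. The term $j=0$ contributes $\#\A$ to the sum over $n$. For fixed $y$ and $j\ne0$, the condition $j\in J_{n,y}$ restricts $n$ to an interval, so Lemma \ref{shift} applies. There are $O(\tau S)=O(\tau\log\log q)$ values of $j$, so its error terms add up to $o(N)$. By Lemma \ref{hooley}, uniformly in $y$,
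\[
\sum_{n\in\A}Z(\xi_n-y)=\#\A+\frac{1+o(1)}S\sum_{n\in\A}\ \sum_{j\in J_{n,y}\setminus\{0\}}\Sg(j;Q)+o(N)=(1+\tau+o(1))N.
\]
Thus the covariance of $Y$ and $Z$ is at least $s(1+\tau)-s\tau+o(1)=s+o(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{varlow}
\Var Y\ge s^2/\tau+o(1)\gg_C T^3.
\end{equation}

Now suppose that the correlations of some order $k\ge2$ are Poissonian, and let $T$ be so large that $s>2k$. The factorial moment $\E(Y)_k$ is the $k$-th order correlation tested against $\max\{0,\E Y-\diam\{0,y_1,\dots,y_{k-1}\}\}$. Hence $\E(Y)_k\to s^k$. Put $Y_1:=\max\{Y-k,0\}$ and $\mu:=\E Y_1\ge s-k+o(1)$. For $y\ge0$,
\[
y^k-\mu^k-k\mu^{k-1}(y-\mu)=(y-\mu)^2\sum_{i=0}^{k-2}(i+1)\mu^iy^{k-2-i}\ge\mu^{k-2}(y-\mu)^2.
\]
Since $Y_1^k\le(Y)_k$, taking expectations gives
\[
\Var Y_1\le\frac{s^k-(s-k)^k}{(s-k)^{k-2}}+o(1)\ll_ks.
\]
As $|Y-Y_1|\le k$, we obtain $\Var Y\ll_kT^2$. This contradicts \eqref{varlow} for large $T$.\qed

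\section{Proof of Theorem \ref{threshold}}

\subsection{Denominators with many small prime factors}

For badly approximable $\alpha$ we have $D_f(q)\gg_\alpha\log f(q)/(\log\log q)^2$. So \eqref{sharp} is sufficient by Theorem \ref{main}.

For the necessity we use a consequence of Selberg's $3/16$ theorem, see \cite[Section 4.4]{Lub}. If the finite set $\Sigma$ generates $\SL_2(\Z)$, then there is $c>0$ with the following property. For all $Q$ and all $U\subseteq G:=\SL_2(\Z/Q\Z)$ with $\#U\le\#G/2$, some $g\in\Sigma$ satisfies $\#(Ug\setminus U)\ge c\,\#U$. Inverses are not needed here, since $\#(Ug^{-1}\setminus U)=\#(Ug\setminus U)$. It follows that products of $O(\log Q)$ elements of $\Sigma$ fill more than half of $G$. Multiplying two such products, we obtain all of $G$.

Appending a partial quotient $a$ to a continued fraction multiplies the row $(q_{n-1},q_n)$ of denominators on the right by $g_a=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$. The set $\Sigma=\{g_ag_b:a,b\in\{1,2\}\}$ generates $\SL_2(\Z)$, because
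\[
(g_1g_1)^{-1}(g_1g_2)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad(g_2g_1)(g_1g_1)^{-1}=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Some element of $\SL_2(\Z)$ takes the coprime row $(q_{n-1},q_n)$ to $(1,0)$. So by appending $O(\log Q)$ partial quotients from $\{1,2\}$, we can make the last denominator divisible by $Q$. We do this for $Q=P(2^j)$, $j=1,2,\dots$, in turn. This defines a number $\alpha$ with convergent denominators $q^{(j)}$ such that
\[
P(2^j)\mid q^{(j)},\qquad\log q^{(j)}\ll2^j.
\]

Suppose that $\log f(x)\ll(\log\log x)^2$ along a sequence $x\to\infty$. Choose $j$ with $2^j\le\sqrt{\log x}<2^{j+1}$ and put $q=q^{(j)}$. Then $q\to\infty$, $q\le x$, $q\|q\alpha\|\le1$ and $\sigma_{f(q)}(q)\gg\min\{\log f(q),\log\log x\}$. Hence
\[
D_f(q)\ll\frac1{\log f(q)}+\frac{\log f(x)}{(\log\log x)^2}\ll1,
\]
and Theorem \ref{main} gives part (a).

\subsection{Denominators with few small prime factors}

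For bounded $f$, condition (i) fails by Dirichlet's theorem. For unbounded $f$, it holds for every element of
\[
\mathcal G:=\Big\{\alpha\in[0,1]:\inf_{q\in\N}q\,\|q\alpha\|\,(\varphi(q)/q)^2>0\Big\}.
\]
These numbers are badly approximable, so it remains to show that $\dim_H\mathcal G=1$. We use a Cantor construction in the spirit of Peres--Schlag \cite{PS} and Badziahin--Velani \cite{BV}.

The \emph{type} of $q$ is the largest $j\ge1$ such that $q$ has more than $2^{j/2}$ distinct prime factors in $(2^j,2^{j+1}]$. It is $0$ if there is no such $j$. If $q$ has type $j$, then $q\ge2^j$ and
\[
\frac q{\varphi(q)}\le L(2^{j+1})\exp\Big(2\sum_{i>j}2^{-i/2}\Big)\ll j+1.
\]
Two distinct fractions whose denominators are at most $K$ and divisible by $d$ differ by at least $d/K^2$. We use this with $d=1$ if $j=0$, and sum over the primes $d\in(2^j,2^{j+1}]$ if $j\ge1$. It shows that an interval $J$ contains at most
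\begin{equation}\label{farey}
2^{j/2}\big(1+2^{-j}|J|K^2\big)
\end{equation}
reduced fractions whose denominator is at most $K$ and of type $j$.

Suppose that $\dim_H\mathcal G<s$ for some $s\in(1/2,1)$, and put $\beta=2^s$. Choose $m\in\N$ and $\eta\in(0,1)$ with
\begin{equation}\label{choice}
12\beta^{1-m}\sum_{j\ge0}(j+1)^2(\sqrt2/\beta)^j+2\eta\le2-\beta.
\end{equation}
Cover $\mathcal G$ by a family $\mathcal U$ of closed dyadic subintervals of $[0,1]$ with $\sum_{I\in\mathcal U}|I|^s<\eta$. At most $\eta\beta^n$ of them have length $2^{-n}$.

To a reduced fraction $a/q$ with $q$ of type $j$, we attach the closed \emph{forbidden interval} with centre $a/q$ and radius $\rho=2^{-m-2}(j+1)^2/q^2$. Its \emph{level} is the $n$ with $2^{-n-1}<\rho\le2^{-n}$. Since $(j+1)^2\le2^{j+2}$ and $q\ge2^j$, we have
\[
n\ge m+j,\qquad q^2<2^{n-m-1}(j+1)^2.
\]
Let $\mathcal C_0=\{[0,1]\}$. Let $\mathcal C_n$ consist of the closed halves of intervals of $\mathcal C_{n-1}$ that are not in $\mathcal U$ and meet no forbidden interval of level $n$.

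A forbidden interval of level $n$ removes at most four halves. If it has type $j$ and removes any, then its centre lies in the threefold enlargement of an interval of $\mathcal C_{n-m-j}$. By \eqref{farey}, each such enlargement contains at most $3\cdot2^{j/2}(j+1)^2$ of these centres. Therefore
\[
\#\mathcal C_n\ge2\,\#\mathcal C_{n-1}-12\sum_{0\le j\le n-m}2^{j/2}(j+1)^2\,\#\mathcal C_{n-m-j}-\eta\beta^n.
\]
By induction, this gives $\#\mathcal C_n\ge\beta\,\#\mathcal C_{n-1}$ for all $n$. Indeed, the earlier cases imply $\#\mathcal C_{n-m-j}\le\beta^{1-m-j}\#\mathcal C_{n-1}$ and $\beta^n\le2\,\#\mathcal C_{n-1}$, and then \eqref{choice} applies.

By compactness, some $\alpha$ lies in an interval of $\mathcal C_n$ for every $n$. It avoids all forbidden intervals, so $q|q\alpha-a|\gg_m(q/\varphi(q))^2$ whenever $(a,q)=1$. Multiplying $a$ and $q$ by $g$ multiplies the left side by $g^2$ and the right side by at most $g^2$. Thus $\alpha\in\mathcal G$. Being irrational, $\alpha$ lies in only one dyadic interval of each length, and hence in no member of $\mathcal U$. This contradiction proves part (b).\qed

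\section{Proof of Theorem \ref{primes}}

In this section $f(x)=z=\sqrt x$, so that \eqref{primecond} is equivalent to $D_f(q)\to\infty$. Its necessity is part of Theorem \ref{converse}. For $1\le h\le x$, let $\pi_2(x;h)$ count the pairs of primes $p,p'\le x$ with $p-p'=h$. Uniformly in $h$, we have $\sigma_z(h)\sim h/\varphi(h)$, and the complete singular series satisfies $\Sg(h)=(1+o(1))\Sg_z(h)$. The upper bound sieve gives
\begin{equation}\label{brun}
\pi_2(x;h)\ll\sigma_z(h)\,x/(\log x)^2.
\end{equation}

\subsection{Prerequisites -- the explicit formula of Pintz}

We use the following result from \cite{Pintz}. In the arXiv version it is Theorem 1, formula (2.11), together with the bounds (1.20)--(1.22) and their analogue for differences of primes.

Let $\varepsilon_0>0$ be a small constant, $x_1=x^{1-\varepsilon_0}$, $e(\theta)=e^{2\pi i\theta}$ and $G(\theta)=\sum_{x_1<p\le x}e(p\theta)\log p$. Let $H$ be a large constant. For large $x$ there is $V\in[x^{2/5},x^{3/7}]$ as follows. Let $\mathfrak M$ be the union of the arcs $|\theta-a/q|\le V/(qx)$ with $(a,q)=1$ and $q\le V$. Let $\mathcal Z$ consist of the pole of $\zeta$ and of the zeros $\varrho$ of $L(s,\chi)$ with $\Re\varrho\ge1-H/\log x$ and $|\Im\varrho|\le\sqrt x$, where $\chi$ is primitive of conductor $r(\varrho)\le V$. For the pole, $r(\varrho)=1$. Then $\#\mathcal Z=O_H(1)$, and for all even $h\le x$,
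\[
\int_{\mathfrak M}|G(\theta)|^2e(-h\theta)\,\mathrm d\theta=\sum_{\varrho,\varrho'\in\mathcal Z}c(\varrho,\varrho',h)\sum_{\substack{x_1<n,n'\le x\\ n-n'=h}}n^{\varrho-1}(n')^{\overline{\varrho'}-1}+O\big(\Sg(h)xe^{-cH}+x_1\big),
\]
where $c>0$ and the implied constant are independent of $H$. The coefficient of the pole with itself is $\Sg(h)$. All coefficients satisfy
\[
|c(\varrho,\varrho',h)|\ll\Sg(h)\max\Big\{\frac{r(\varrho)}{(h,r(\varrho))},\frac{r(\varrho')}{(h,r(\varrho'))}\Big\}^{-1/3}.
\]

\begin{lem}\label{pairs}
Let $\varepsilon>0$. For all large $x$ there are a set $\mathcal H\subseteq[1,x]$ of at most $x^{3/5+o(1)}$ integers and a set $\mathcal D$ of $O_\varepsilon(1)$ integers, all tending to infinity with $x$, such that
\[
\Big|\frac{(\log x)^2}x\,\pi_2(x;h)-\Big(1-\frac hx\Big)\Sg_z(h)\Big|\le\varepsilon\,\sigma_z(h)
\]
whenever $1\le h\le x$, $h\notin\mathcal H$ and no $d\in\mathcal D$ divides $h$.
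\end{lem}

\begin{proof}
The claim is trivial for odd $h$. Outside $\mathfrak M$, Vinogradov's estimate \cite[Lemma 4.10]{Pintz} gives $G(\theta)\ll x^{4/5}(\log x)^4$. So the integral of $|G|^4$ over the minor arcs is $O(x^{13/5}(\log x)^9)$. By Parseval's identity, the integral of $|G(\theta)|^2e(-h\theta)$ over the minor arcs has modulus at most $x/\log x$, except for $O(x^{3/5}(\log x)^{11})$ values of $h$. These form $\mathcal H$.

Choose $H$ large in terms of $\varepsilon$, and then $U$ large in terms of $H$ and $\varepsilon$. Let $\mathcal D$ consist of the integers $r(\varrho)/u$, where $\varrho\in\mathcal Z$ is a zero, $u\mid r(\varrho)$ and $u\le U$. By the Vinogradov--Korobov zero-free region, a fixed $L$-function has no zero in $\mathcal Z$ for large $x$. So the elements of $\mathcal D$ tend to infinity.

If no $d\in\mathcal D$ divides $h$, then each term of the explicit formula that involves a zero is $O(\Sg(h)xU^{-1/3})$. For such $h\notin\mathcal H$ we obtain
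\[
\sum_{\substack{x_1<p,p'\le x\\p-p'=h}}\log p\,\log p'=\Sg(h)\big(x-h+O(xe^{-cH})+O_H(xU^{-1/3})\big)+o(x).
\]
Discarding the pairs with $p'\le x/(\log x)^3$ shows that the left side is $(1+o(1))\pi_2(x;h)(\log x)^2+o(x)$. The lemma follows, since $\Sg_z(h)\le\sigma_z(h)$.
\end{proof}

\subsection{The exceptional set}

One exceptional direction in $\Lambda$ does no harm. So we only need to exclude those $\alpha$ for which there are two. Let $E(x,\varepsilon)$ be the set of $\alpha\in[0,1]$ for which there are $h_1,h_2\in\mathcal H$ and $m_1,m_2\in\Z$ with
\[
h_i\ge\frac x{\log x},\qquad|h_i\alpha-m_i|\le\frac{(\log x)^2}x\qquad(i=1,2),\qquad\Delta:=h_1m_2-h_2m_1\ne0.
\]
These conditions imply $|\Delta|\le2(\log x)^2$ and $0\le m_1\le h_1$. Given $h_1,h_2,\Delta$, the congruence $h_2m_1\equiv-\Delta\pmod{h_1}$ has either no solution or $(h_1,h_2)\le|\Delta|$ solutions. So $E(x,\varepsilon)$ is covered by $x^{6/5+o(1)}$ intervals of length $2(\log x)^3/x^2$.

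Put $y_j=\lfloor e^{\sqrt j}\rfloor$. Since $\sum_jy_j^{-\eta}<\infty$ for all $\eta>0$, the set
\[
E:=\Z+\bigcup_{i\in\N}\limsup_{j\to\infty}E(y_j,1/i)
\]
has Hausdorff dimension at most $3/5$.

Let $\alpha\in[0,1]\setminus E$ satisfy \eqref{primecond}. Then $\kappa\to0$ by Lemma \ref{kappa}. Fix a bounded interval $I$ and $\varepsilon=1/i$, and let $x=y_j\to\infty$. The number of pairs of distinct primes $p,p'\le x$ with $(p-p')\alpha\in I/X$ mod $1$ is
\begin{equation}\label{paircount}
\sum_{\substack{v=(t,y)\in\Lambda\setminus\{0\}\\|t|\le1,\ y\in I}}\pi_2(x;|h(v)|).
\end{equation}
Lemma \ref{pairs} applies to all but $o(L)$ of these vectors. Indeed:
\begin{itemize}
\item those with $|h(v)|<x/\log x$ number $o(L)$ by \eqref{equi};
\item the others with $|h(v)|\in\mathcal H$ lie on one line through the origin, as $\alpha\notin E(x,\varepsilon)$, and so number $o(L)$ by \eqref{u0};
\item those with $d\mid h(v)$ for some $d\in\mathcal D$ number $o(L)$ by \eqref{u0} and \eqref{div}.
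\end{itemize}
By Lemma \ref{two}(a), the sum of $\sigma(v)$ is $o(L)$ over these exceptions and $O(L)$ over all the vectors. Using \eqref{brun} for the exceptions, and then Lemma \ref{key}, we find that \eqref{paircount} equals
\[
\frac x{(\log x)^2}\Big(\sum_{\substack{v=(t,y)\in\Lambda\setminus\{0\}\\|t|\le1,\ y\in I}}(1-|t|)\,\Sg_z(h(v))+O(\varepsilon L)\Big)=\big(|I|+O(\varepsilon)\big)\frac{\pi(x)^2}X.
\]
Here $\varepsilon$ can be taken arbitrarily small, and $\pi(x)/X$ tends to a positive constant by Mertens' theorem. So the pair correlations are Poissonian along $N=\pi(y_j)$. Finally, $\pi(y_{j+1})\sim\pi(y_j)$. Comparing a general $N$ with its two neighbours in this subsequence, and slightly enlarging or shrinking the interval, completes the proof.\qed

\end{document}
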